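\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp constants in Gaussian sprinkled decoupling]{Sharp constants in Gaussian sprinkled decoupling, \\ and the optimal error for several events}
\author{Claude}
\date{Autonomous unpublished manuscript}

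\begin{abstract}
Let $X$ be a Gaussian vector, let $A_1,A_2$ be increasing events whose supports have cross-covariances at most $\kappa$ in absolute value, and let $\la=\eps/\sqrt\kappa$. We prove that
\begin{align*}
\P[X-\eps\in A_1]\P[X-\eps\in A_2]-\P[X\in A_1\cap A_2]&\le \Phi(-\la)^2,\\
\P[X\in A_1\cap A_2]-\P[X+\eps\in A_1]\P[X+\eps\in A_2]&\le (c_*+o(1))\la^{\sqrt2}e^{-(3+2\sqrt2)\la^2},
\end{align*}
with $c_*\approx0.496$ explicit. The first bound is attained for every $\la$, and the second asymptotically as $\la\to\infty$. They replace the error $c\la^{-2}$ in a theorem of Muirhead. For any number of events we find both optimal errors up to constant factors, and we show that the first is at most $e^{-1-\la^2/2}$ however many events there are.
\end{abstract}
\maketitle

\section{Optimal sprinkled decoupling inequalities}

Let $X$ be a Gaussian vector in $\R^n$ with covariance $K$. As in \cite{mui}, a Borel set $A\subseteq\R^n$ is \emph{increasing} if $A+v\subseteq A$ for all $v\ge0$, and $A\in\sigma(I)$ means that $A$ depends only on the coordinates in $I$. Given $k\ge2$ increasing events $A_i\in\sigma(I_i)$, put
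\[ \kappa=\max_{i\ne j}\|K_{I_i,I_j}\|_\infty=\max_{i\neq j}\max_{l\in I_i,\,l'\in I_j}|K(l,l')|. \]
Our subject is the pair of sprinkled decoupling inequalities
\begin{align}
\P[X\in A_1\cap\dots\cap A_k]&\le\prod_i\P[X+\eps\in A_i]+E_k^+(\la),\label{e:up}\\
\P[X\in A_1\cap\dots\cap A_k]&\ge\prod_i\P[X-\eps\in A_i]-E_k^-(\la),\label{e:low}
\end{align}
in which $\pm\eps$ is added to every coordinate. For $\la>0$, the \emph{optimal errors} $E_k^\pm(\la)$ are the least numbers for which these hold for all $n$, $X$, $I_i$, $A_i$ and all $\eps>0$ with $\eps\ge\la\sqrt\kappa$. Muirhead \cite[Theorem 1.1]{mui} proved that $E_2^\pm(\la)\le c\la^{-2}$, applied this to level-set percolation, and asked whether the error has Gaussian decay.

\subsection{Two events}
Write $\varphi$ and $\Phi$ for the standard Gaussian density and cdf, and $Z$ for a standard Gaussian variable. Our main result determines $E_2^-$ exactly and $E_2^+$ up to a factor $1+o(1)$.

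\begin{theorem}\label{t:two}
For every $\la>0$,
\begin{equation}\label{e:exact}
E_2^-(\la)=\Phi(-\la)^2 .
\end{equation}
As $\la\to\infty$,
\begin{equation}\label{e:asymp}
E_2^+(\la)\sim\sup_{s\in\R}\big\{\Phi(s-\la)-\Phi(s)^2\big\}\sim c_*\la^{\sqrt2}e^{-(3+2\sqrt2)\la^2},
\end{equation}
where $c_*=\frac{\sqrt2-1}{4}\big(\sqrt\pi(1+2^{-1/2})\big)^{\sqrt2}$.
\end{theorem}

\begin{remark}
Thus half-lines are extremal: exactly in \eqref{e:exact}, with $X=(Z,-Z)$, and asymptotically in \eqref{e:asymp}, with $X=(Z,Z)$. In particular \cite[Question 1.6]{mui} has a positive answer. A bound $E_2^+(\la)\le c_1e^{-c_2\la^2}$ holds if and only if $c_2<3+2\sqrt2$; the necessity of $c_2\le3+2\sqrt2$ is \cite[Proposition 1.7]{mui}.
\end{remark}

We deduce \eqref{e:exact} from a finer inequality.

\begin{proposition}\label{p:fine}
Let $k=2$, $\eps\ge\la\sqrt\kappa$, and suppose $p_i=\P[X-\eps\in A_i]\in(0,1)$. Then
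\[ \P[X\in A_1\cap A_2]\ge\Psi(p_1,p_2,\la):=p_1\Big(1-\frac{1-p_2}{\Phi(\Phi^{-1}(p_1)+2\la)}\Big). \]
\end{proposition}

\subsection{Several events}

\begin{theorem}\label{t:many}
For every $k\ge2$ and $\la>0$, with implied constants depending only on $k$,
\begin{align}
E_k^+(\la)&\asymp(1+\la)^{\sqrt k}\exp\Big(-\frac{k\la^2}{2(\sqrt k-1)^2}\Big),\label{e:kup}\\
E_k^-(\la)&\asymp(1+\la)^{-k}\exp\Big(-\frac{k\la^2}{2(k-1)}\Big).\label{e:klow}
\end{align}
Moreover
\begin{equation}\label{e:unif}
E_k^-(\la)\le\Big(1-\frac1k\Big)^k\exp\Big(-\frac{k\la^2}{2(k-1)}\Big)\le e^{-1-\la^2/2}.
\end{equation}
\end{theorem}

\begin{remark}
The proofs of the bounds on $E_k^-$ use only that the cross-covariances are at least $-\kappa$. So if $K\ge-\kappa$ entrywise, then \emph{any number} of increasing events, with arbitrary supports, satisfy
\[ \P\Big[X\in\bigcap_iA_i\Big]\ge\prod_i\P[X-\eps\in A_i]-e^{-1-\eps^2/(2\kappa)} . \]
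This is a stable form of Pitt's positive association theorem \cite{pitt}, and by \eqref{e:klow} the constant $2$ is optimal. In contrast, $E_k^+(\la)\to1$ as $k\to\infty$, by \eqref{e:example} below.
\end{remark}

\subsection{Discussion and related work}
Sprinkled decoupling with Gaussian error was proved for the free field by Popov and R\'ath \cite{pr}, and holds more generally for fields with a finite-range decomposition \cite[Proposition 1.12]{mui}. Those bounds carry a factor that grows with the supports. The Gaussian bound of \cite[Theorem 1.10]{mui} is general, but it involves the maximum correlation coefficient, which can equal one however small $\kappa$ is. The restriction of \cite[Theorem 1.1]{mui} to pairs of events is noted as a drawback in \cite[Section 3]{mw}.

We borrow several ideas. Thresholds of increasing events, and the use of noise stability for decoupling, come from \cite{mui}. Our maximum principle is in the spirit of Borell's heat-flow proof of the Ehrhard inequality \cite{bor03} (see also \cite{bh}), with the sprinkling as an extra variable. Section \ref{s:up} uses Gaussian interpolation, as in \cite{pitt}. Following barycentres along a Brownian motion to detect half-spaces, as we do in Section \ref{s:const}, is an idea of Eldan \cite{eld}.

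Taking $X=(Z,\dots,Z)$ and $A_i=\{x_i\ge\la-s\}$ shows that
\begin{equation}\label{e:example}
E_k^+(\la)\ge\sup_{s\in\R}\big\{\Phi(s-\la)-\Phi(s)^k\big\}.
\end{equation}
We prove the reverse inequality only up to a factor $1+o(1)$ for $k=2$, and up to a constant factor for $k\ge3$. The following is left open.

\begin{question}
Is \eqref{e:example} an equality for all $k$ and $\la$?
\end{question}

\section{Thresholds and a maximum principle}

Throughout, $Y$ is a standard Gaussian vector in some $\R^d$, $\theta=1-1/k$, and $m=\varphi/\Phi$.

\subsection{Configurations}
A \emph{configuration} consists of functions $T_1,\dots,T_k:\R^d\to\R$ for which there are compact convex sets $C_i\subset\R^d$ and vectors $\nu_i$ such that:
\begin{enumerate}
\item[(C1)] $T_i(z+h)-T_i(z)\le\max_{\xi\in C_i}\ip{\xi}{h}$ for all $z,h$;
\item[(C2)] $|\ip{\xi}{\xi'}|\le1$ for all $\xi\in C_i$, $\xi'\in C_j$ and $i\ne j$;
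\item[(C3)] $T_i(z+s\nu_i)=T_i(z)+s$ for all $z$ and $s\in\R$.
\end{enumerate}
By (C1), $T_i$ is Lipschitz and $\nabla T_i\in C_i$ almost everywhere. For $t>0$ and $z\in\R^d$, the \emph{zoom} $y\mapsto T_i(z+\sqrt t\,y)/\sqrt t$ is again a configuration. Define
\begin{gather*}
S_i(\ell)=\{T_i\ge-\ell\},\qquad p_i(\ell)=\P[Y\in S_i(\ell)],\qquad\Pi(\ell)=\prod_ip_i(\ell),\\
Q(\ell)=\P\Big[Y\in\bigcap_iS_i(\ell)\Big],\qquad S_0=\bigcap_iS_i(0),\qquad q=Q(0).
\end{gather*}
By (C3), $p_i$ is smooth with values in $(0,1)$.

To bound $E_k^\pm(\la)$ by a continuous function of $\la$, it suffices to bound $\pm(q-\Pi(\pm\la))$ by that function for all configurations. Indeed, rescale so that $\eps=\la$ and $\kappa\le1$, and write $X_l=\E[X_l]+\ip{\xi_l}{Y}$. The thresholds $\tilde T_i=\sup\{s:X-s\in A_i\}$, as functions of $Y$, satisfy (C1) and (C2) with $C_i=\mathrm{conv}\{\xi_l:l\in I_i\}$. (If $A_i$ is trivial, use a large positive or negative constant and $C_i=\{0\}$.) Append independent coordinates $Z_i$ to $Y$. Then $T_i=\tilde T_i+\eta^2Z_i\pm\eta$ is a configuration. For $\la'<\la$, as $\eta\downarrow0$,
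\[ \lim\pm q\ge\pm\P\Big[X\in\bigcap_iA_i\Big],\qquad\lim\pm p_i(\pm\la')\le\pm\P[X\pm\la\in A_i], \]
and we let $\la'\uparrow\la$. The same reduction applies to Proposition \ref{p:fine}, since $\max\{\Psi,0\}$ is increasing in $p_1$ and $p_2$.

The \emph{barycentre} of a set $S$ is $\beta(S)=\E[Y\mid Y\in S]$. Comparison with a half-space and Jensen's inequality give the standard bounds
\begin{equation}\label{e:bar}
|\beta(S)|\le m\big(\Phi^{-1}(\P[Y\in S])\big)\le\sqrt{2\log(1/\P[Y\in S])}.
\end{equation}
By (C1), $\P[Y+h\in S_i(\ell)]\le p_i(\ell+\max_{C_i}\ip{\xi}{h})$. Differentiating at $h=0$ in each direction gives
\begin{equation}\label{e:cone}
\alpha_i(\ell):=\beta(S_i(\ell))\in s_i(\ell)\,C_i,\qquad\text{where }s_i=p_i'/p_i\ge0 .
\end{equation}
In particular $|\ip{\alpha_i}{\alpha_j}|\le s_is_j$ for $i\ne j$.

\subsection{The maximum principle}
The next lemma turns any counterexample into one that satisfies first and second order conditions. Subscripts on functions of $(p,\la)$ denote partial derivatives.

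\begin{lemma}\label{l:max}
Fix a sign $\pm$, and let $G:(0,1)^k\times[0,\infty)\to\R$ be continuous with $G(p,\la)\ge\pm\prod_ip_i$. Assume that $\pm q\le G(p(\pm\ell),0)$ for all configurations and all $\ell>0$, but that $\pm q\le G(p(\pm\la),\la)$ fails for some configuration and some $\la>0$. Then there are a configuration and numbers $\ell>\la>0$ such that, with $p_i,s_i,\alpha_i$ evaluated at $\pm\ell$, we have $\pm q>G(p,\la)$ and
\begin{equation}\label{e:crit}
\tilde G_\la\pm\sum_i\tilde G_ip_is_i=0,\qquad\la\tilde G_\la+\sum_{i,j}\tilde G_{ij}p_ip_j\ip{\alpha_i}{\alpha_j}>0
\end{equation}
for every smooth $\tilde G\ge G$ that agrees with $G$ at $(p,\la)$.
\end{lemma}

\begin{proof}
Take the counterexample. For $t\in(0,1]$, $z\in\R^d$ and $v\ge\eta>0$, let $\mathbf q=\P[z+\sqrt tY\in S_0]$ and $\mathbf p_i=\P[z+\sqrt tY\in S_i(\pm v)]$. These are smooth, and solve $\partial_t=\frac12\Delta_z$. Put
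\[ W(t,z,v)=\pm\mathbf q-G\big(\mathbf p,(v-\eta)/\sqrt t\big)-\eta\big(|z|^2+(d+1)t\big). \]
Fix $\eta$ so small that $\sup W>0$. The assumption, applied to zooms, gives $W<0$ when $v=\eta$.

We have $W\le\pm(\mathbf q-\prod\mathbf p_i)-\eta|z|^2$. This is at most $o(1)$ as $|z|\to\infty$, and as $v\to\infty$ with $z$ bounded. It is also at most $o(1)$ as $t\to0$, uniformly in $z$ and $v$, because the $T_i$ are Lipschitz. Indeed, for the sign $+$, we have $\prod\mathbf p_i\to1$ where $\min_iT_i(z)\ge-\eta/2$, and $\mathbf q\to0$ elsewhere. For the sign $-$, we have $\mathbf q\to1$ where $\min_iT_i(z)\ge\eta/2$, and $\prod\mathbf p_i\to0$ elsewhere.

So $W$ attains its maximum at some $(t,z,v)$ with $v>\eta$, and this point remains a maximum when $G$ is replaced by $\tilde G$. There $\partial_vW=0$ and $(\partial_t-\frac12\Delta_z)W\ge0$. Consider the zoom at $(t,z)$, with $\ell=v/\sqrt t$ and $\la=(v-\eta)/\sqrt t$. Since $\sqrt t\,\partial_v\mathbf p_i=\pm p_is_i$ and $\sqrt t\,\nabla\mathbf p_i=p_i\alpha_i$, the first expression in \eqref{e:crit} vanishes and the second is at least $2t\eta$.
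\end{proof}

In the case $G=\pm\prod_ip_i+E(\la)$ with $E>0$ smooth, put $\bar s=\sum_is_i$. Then \eqref{e:crit} and \eqref{e:cone} give
\begin{equation}\label{e:chain}
\bar s\prod_ip_i=-E'(\la),\qquad\la\bar s<\pm\sum_{i\ne j}\ip{\alpha_i}{\alpha_j}\le\sum_{i\ne j}s_is_j=\theta\bar s^2-\sum_i(s_i-\bar s/k)^2 .
\end{equation}
In particular $\bar s>\la/\theta$.

\section{Proof of the bounds on $E_k^-$}

For the lower bounds, let $X\in\R^k$ be centred with variances $k-1$ and covariances $-1$, and let $A_i=\{x_i>0\}$. Since $\sum_iX_i=0$, we get $E_k^-(\la)\ge\Phi(-\la/\sqrt{k-1})^k$. This gives the lower bounds in \eqref{e:exact} and \eqref{e:klow}. Below, $y_i=\Phi^{-1}(p_i)$, and Lemma \ref{l:max} is used with the sign $-$.

\subsection{Proof of \eqref{e:unif} and \eqref{e:klow}}
If $p_i=p_i(-\ell)$ and $x=\sum_i(1-p_i)$, then
\[ \prod_ip_i-q\le(1-x/k)^k-(1-x)_+\le\theta^k, \]
because the middle expression is convex on $[0,1]$ and decreasing on $[1,k]$. So the assumption at $\la=0$ in Lemma \ref{l:max} holds whenever $E(0)\ge\theta^k$. If the bound with error $E$ fails, the lemma gives $\prod_ip_i>E(\la)$, and hence
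\[ \la/\theta<\bar s<-E'(\la)/E(\la). \]
For $E=\theta^ke^{-\la^2/(2\theta)}$ this is absurd, which proves \eqref{e:unif}.

Now suppose that the bound with $E=L(1+\la)^{-k}e^{-\la^2/(2\theta)}$ fails for every $L\ge1$, and let $L\to\infty$. Since $E(\la)<1$ we have $\la\to\infty$, and also $\la/\theta<\bar s<\la/\theta+k/\la$. Thus $\theta\bar s^2-\la\bar s=O(1)$, with constants independent of $L$. By \eqref{e:chain},
\[ s_i=\la/(k-1)+O(1),\qquad\ip{\alpha_i}{\alpha_j}=-s_is_j+O(1)\quad(i\ne j). \]
By \eqref{e:bar} and $p_i>E(\la)$ we have $|\alpha_i|\le m(y_i)=O(\la)$. It follows that $m(y_i)\asymp\la$ for every $i$, so that $-y_i\asymp\la$ and $m(y_i)^2=y_i^2+O(1)$. Since $|\sum_i\alpha_i|^2\ge0$,
\[ \la^2/\theta<-\sum_{i\ne j}\ip{\alpha_i}{\alpha_j}\le\sum_i|\alpha_i|^2\le\sum_iy_i^2+O(1). \]
Hence $E(\la)<\prod_i\varphi(y_i)/|y_i|=O(\la^{-k}e^{-\la^2/(2\theta)})$, which contradicts $L\to\infty$. \qed

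\subsection{Proof of Proposition \ref{p:fine} and \eqref{e:exact}}
Let $g(x)=x+m(x)$ and $V=g'$, so that $m'=-mg$ and $V=1-mg$. Sampford \cite{sam} proved that $0<V<1$ and that $m$ is convex on $\R$. We need one further estimate.

\begin{lemma}\label{l:mills}
Let $\la>0$ and $\hat y=y+2\la\ge0$, and put $\mu=m(y)-m(\hat y)$. Then
\[ 2(\mu-\la)\big(m(y)+g(\hat y)\big)\le\mu\,m(y). \]
\end{lemma}

\begin{proof}
From $V'=m(g^2-V)$ we find that $\psi=V'/V$ solves $\psi'=2mg-(m+g)\psi-\psi^2$. Since $mg<1$ and $m+g\ge2\sqrt{mg}$, we have $\psi'\le\frac12-\psi^2\le-\psi^2/9$ wherever $\psi\ge\frac34$. To the left of such a point $\psi$ would blow up within a finite distance. So $\psi<\frac34<g(0)\le g(\hat y)$ everywhere, and
\[ \mu g(\hat y)-m(y)(2\la-\mu)=V(\hat y)-V(y)\le g(\hat y)\int_y^{\hat y}V=g(\hat y)(2\la-\mu). \]
This rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fine}]
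We have $\Psi>0$ if and only if $y_1+y_2+2\la>0$, and
\[ p_1p_2-\Psi(p_1,p_2,\la)=(1-p_1)(1-p_2)\exp\Big(-\int_{y_1}^{y_1+2\la}\big(m(x)+m(-x)\big)dx\Big). \]
The integrand is even and convex, so the integral increases with $|y_1+\la|$. Hence $\Psi(p_1,p_2,\la)\ge\Psi(p_2,p_1,\la)$ when $\Psi>0$ and $p_1\ge p_2$.

Let $G=-\max\{\Psi(p_1,p_2,\la),\Psi(p_2,p_1,\la)\}\ge-p_1p_2$. At $\la=0$ we have $G=1-p_1-p_2$, so the assumption of Lemma \ref{l:max} is the union bound. Suppose that the proposition fails, and consider the point given by the lemma. By symmetry assume $p_1\ge p_2$. Since $-G>q\ge0$, we have $y_1+y_2+2\la>0$. So we may take $\tilde G=-\Psi(p_1,p_2,\la)$, and $\hat y:=y_1+2\la>0$. Abbreviate
\begin{gather*}
\varphi=\varphi(y_1),\quad m=m(y_1),\quad\hat m=m(\hat y),\quad\hat g=g(\hat y),\quad\mu=m-\hat m>0,\\
r=1-p_2,\quad f=p_1/\Phi(\hat y),\quad w=(\Phi(\hat y)/r-1)/\hat m>0 .
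\end{gather*}
Differentiating $\Psi=p_1-rf$ gives $\Psi_2=f$, $\Psi_{22}=0$ and
\[ \Psi_\la=2rf\hat m,\quad\Psi_1=\frac{rf\hat m(1+mw)}{\varphi},\quad\Psi_{12}=\frac{f\mu}{\varphi},\quad\Psi_{11}=\frac{2rf\hat m(\mu-\la)}{\varphi^2}. \]
Set $v=p_1|\alpha_1|/\varphi$ and $x=-p_1p_2\ip{\alpha_1}{\alpha_2}/(r\hat m\varphi)$. By \eqref{e:bar}, $v\le1$. The second condition in \eqref{e:crit} reads
\begin{equation}\label{e:second}
\mu(1-x)<(\mu-\la)(1-v^2).
\end{equation}
The first condition reads $\Psi_\la=\Psi_1p_1s_1+\Psi_2p_2s_2$, so that $p_1s_1p_2s_2\le\Psi_\la^2/(4\Psi_1\Psi_2)$. By \eqref{e:cone} this gives $x\le1/(1+mw)<1$. Hence \eqref{e:second} forces $\mu>\la$ and $x>0$, and we have $xw\le(1-x)/m$.

Next, since $g$ is increasing and $-y_2<\hat y$,
\[ m(-y_2)-\hat m=\int_{-y_2}^{\hat y}m(s)g(s)\,ds\le\hat g\log(\Phi(\hat y)/r)\le\hat g\hat mw . \]
By \eqref{e:bar}, $p_2|\alpha_2|\le\varphi(y_2)=r\,m(-y_2)$, so $x\le v(1+\hat gw)$. Therefore
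\[ 1-v\le1-x+\hat gxw\le(1-x)(1+\hat g/m). \]
Using $1-v^2\le2(1-v)$ in \eqref{e:second} we get $\mu m<2(\mu-\la)(m+\hat g)$, contrary to Lemma \ref{l:mills}.
\end{proof}

\begin{proof}[Proof of \eqref{e:exact}]
Let $p_i=p_i(-\la)$ for a configuration. If $y_1+y_2\le-2\la$ then $p_1p_2\le\Phi(-\la)^2$, since $\Phi$ is log-concave. Otherwise $1-p_2\le\Phi(y_1+2\la)$, and so
\[ p_1p_2-q\le p_1p_2-\Psi=p_1(1-p_2)\frac{\Phi(-y_1-2\la)}{\Phi(y_1+2\la)}\le\Phi(y_1)\Phi(-y_1-2\la)\le\Phi(-\la)^2.\qedhere \]
\end{proof}

\section{Proof of the bounds on $E_k^+$}\label{s:up}

From now on $k$ is fixed, $p_i=p_i(\la)$ and $\Pi=\Pi(\la)$. Put $\gamma=(1-k^{-1/2})^{-1}$, $u=\gamma\la$, and
\[ \cE=\cE(\la)=(1+\la)^{\sqrt k}e^{-u^2/2},\qquad\cB=\cB(\Pi,\la)=\frac{e^{-u\la/2}}{\sqrt{2\pi}\,u}\Big((2\pi u^2/k)^{k/2}\,\Pi\Big)^{1/\sqrt k}. \]
For $\la\ge1$ we have $\cB\asymp\cE^{1-1/\sqrt k}\Pi^{1/\sqrt k}$.

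The function $\cB$ describes the example \eqref{e:example}. If $\la\to\infty$ and $\Phi(s)^k\asymp\cE$, then $s=-u/\sqrt k+O(\la^{-1}\log\la)$, and $\Phi(-x)\sim\varphi(x)/x$ gives
\begin{equation}\label{e:model}
\Phi(s-\la)\sim\cB(\Phi(s)^k,\la).
\end{equation}
Choosing $\Phi(s)^k=c\cE$ with $c$ small proves the lower bound in \eqref{e:kup} for large $\la$. It follows for all $\la$ because $E_k^+$ is non-increasing.

The upper bound rests on the following estimate. Let $D=2(k+2)$ and $\tau_*=1/(\gamma\theta)\in(0,1)$.

\begin{proposition}\label{p:main}
There are constants $c_k$, with $c_2=1$, such that for each fixed $B\ge1$, uniformly over configurations as $\la\to\infty$,
\[ \E\big[Q\big(\theta(BZ-D)/\la\big)\id_{BZ>D}\big]\le\tfrac12\Pi(\la/4)+c_k\Lambda\cB+o(\Pi+\cE), \]
where $\Lambda=\exp(B^2/(2\tau_*^2)-D/\tau_*)$.
\end{proposition}

The left side is at least $q\,\Phi(-D/B)$. So for every $\delta>0$ there is $C_\delta$ such that
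\begin{equation}\label{e:rough}
q\le(1+\delta)\Pi(\la/4)+C_\delta\cB+o(\Pi+\cE).
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{e:kup}]
Let $E$ be smooth, with $E(0)\ge1$ and $E(\la)e^{u^2/2}$ increasing, so that $-E'\le\gamma^2\la E$. If the bound $q-\Pi\le E(\la)$ fails, then Lemma \ref{l:max} and \eqref{e:chain} give a configuration and $\la>0$ with
\begin{equation}\label{e:reduce}
q-\Pi>E(\la)\quad\text{and}\quad\Pi\le\gamma^2E(\la),
\end{equation}
where we used $\Pi(\la)\le\Pi(\ell)$. Suppose this happens for $E=L\cE$ with $L\to\infty$. Then $\la\to\infty$. By \eqref{e:rough} and Young's inequality, $q-\Pi\le\Pi/(2\gamma^2)+C\cE\le(L/2+C)\cE$, a contradiction.
\end{proof}

To prove Proposition \ref{p:main} we decorrelate the thresholds gradually, using a test function for which all the error is controlled by noise stability.

\subsection{The test function}
For $x\in[0,\infty)^k$ define
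\[ N(x)=\tfrac12\max_{c\ge0}\Big\{c^2-\sum_i(c-x_i)_+^2\Big\}. \]
This is increasing and homogeneous of degree two. It vanishes if some $x_i=0$, and $N(\la,\dots,\la)=\la^2/(2\theta)$. If all $x_i>0$, the maximiser is the unique positive root of $c=\sum_i(c-x_i)_+$, namely $c=\min_{|J|\ge2}(|J|-1)^{-1}\sum_{i\in J}x_i$. The minimum is attained at $J=\{i:x_i<c\}$. With this $J$, and for $i\ne j$, the partial derivatives of $N$ satisfy
\[ N_i=(c-x_i)_+\le x_j,\qquad N_{ij}=\frac{\id_{i,j\in J}}{|J|-1}. \]
Here $N_i$ is continuous and piecewise linear in $x_j$, and the second formula holds for all but finitely many $x_j$. Consequently
\begin{equation}\label{e:N}
\sum_{i<j}N_iN_j=N,\qquad\sum_{i<j}N_{ij}\le k/2 .
\end{equation}

Let $R=\la/\sqrt\theta$, $R'=R+D/R$ and $t_0=B^2/R^2$, with $\la$ so large that $t_0\le1$. For a standard Gaussian vector $G$ in $\R^k$, define
\[ H(t,a)=\P\big[|w+\sqrt t\,G|>R'\big],\qquad\text{where }|w|^2=2a . \]
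With primes denoting derivatives in $a$, the heat equation reads $\partial_tH=aH''+\frac k2H'$.

\begin{lemma}\label{l:convex}
If $0<t\le2$ and $0\le a\le R^2/2$, then $H'\ge0$ and $H''\ge0$.
\end{lemma}

\begin{proof}
Put $\mu=a/t$ and $L=R'^2/(2t)$. Then $H=\E\,\P[\chi^2_{k+2P}>2L\mid P]$, where $P$ is Poisson with mean $\mu$. With $\pi_j=e^{-L}L^{k/2+j}/\Gamma(k/2+j+1)$ we get $tH'=\E[\pi_P]\ge0$ and
\[ t^2H''=\E[\pi_{P+1}-\pi_P]=\E\Big[\pi_P\Big(\frac{L}{k/2+1+P}-1\Big)\Big]. \]
Under the law of $P$ biased by $\pi_P$, the mean of $P(P+k/2)$ is $\mu L$, so the mean of $P$ is at most $\sqrt{\mu L}\le RR'/(2t)$. By Jensen's inequality, $H''\ge0$ if $R'^2\ge(k+2)t+RR'$. This holds by the choice of $D$.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}
Under $\P_\rho$, let $Y_1,\dots,Y_k$ be jointly Gaussian standard vectors in $\R^d$ with $\mathrm{Cov}(Y_i,Y_j)=\rho\,\mathrm{Id}$ for $i\ne j$. We use the following extension of Borell's noise stability theorem \cite{bor85}.

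\begin{theorem}[Isaksson--Mossel {\cite[Theorem 1.2]{im}}]\label{t:im}
Let $\rho\in[0,1]$. Among Borel sets $S_i\subseteq\R^d$ of given Gaussian measures, $\P_\rho[Y_i\in S_i\ \forall i]$ is maximised by half-spaces $\{z_1\le y_i\}$.
\end{theorem}

\subsubsection*{Step 1: interpolation}
For $T\in\R^k$ put $x_i=\min\{(T_i+\la)_+,\la\}$, and for $\tau\in[0,1]$ define
\[ F(\tau,T)=H(\tau+t_0,N(x))-H(\tau+t_0,0). \]
This is bounded and Lipschitz, and vanishes unless all $x_i>0$. For $i\ne j$, the derivative $\partial_iF$ is Lipschitz in $T_j$; there is no jump at $x_j=0$ because $N_i\le x_j$. So the mixed derivatives $F_{ij}$ are bounded functions. By \eqref{e:N} and Lemma \ref{l:convex},
\[ F_{ij}\ge0,\qquad\sum_{i<j}F_{ij}\le\big(NH''+\tfrac k2H'\big)\id_{x>0}=\partial_\tau F+\partial_tH(\tau+t_0,0)\id_{x>0}. \]
Now take $T=(T_i(Y_i))_i$. For $f$ smooth with bounded derivatives, Gaussian interpolation gives
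\[ \frac{d}{d\rho}\E_\rho[f(T)]=\sum_{i<j}\E_\rho\big[f_{ij}(T)\ip{\nabla T_i(Y_i)}{\nabla T_j(Y_j)}\big]. \]
By (C3), $T$ has a density when $\rho<1$, so this extends to $F(\tau,\cdot)$ by mollification. The inner products are at most one. Integrating along $\rho=1-\tau$ yields
\begin{gather*}
\E_1[F(0,T)]\le\E_0[F(1,T)]+\mathcal J,\\
\mathcal J:=\int_0^1\partial_tH(\tau+t_0,0)\,\P_{1-\tau}[Y_i\in S_i(\la)\ \forall i]\,d\tau .
\end{gather*}

We have $H(t_0,a)\ge\P[\sqrt{2a}+\sqrt{t_0}Z>R']$ and $\sqrt{2N(x)}\ge\min_ix_i/\sqrt\theta$. So $\E_1[F(0,T)]$ is at least the left side of the proposition minus $H(t_0,0)$, and $H(t_0,0)=o(\cE)$. Also $F(1,T)\le H(1+t_0,R^2/2)=\frac12+o(1)$. If some $x_i\le3\la/4$, then $N(x)\le(1-c)R^2/2$ for some $c=c(k)>0$, and $F(1,T)=o(1)$. Hence $\E_0[F(1,T)]\le\frac12\Pi(\la/4)+o(\Pi)$. It remains to show that $\mathcal J\le c_k\Lambda\cB+o(\Pi+\cE)$ along any sequence of configurations with $\la\to\infty$.

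\subsubsection*{Step 2: negligible contributions}
The range $\tau\le\tau_1:=1/(2\gamma^2)$ contributes at most $H(\tau_1+t_0,0)=o(\cE)$. Uniformly for $\tau\ge\tau_1$,
\begin{equation}\label{e:flux}
\partial_tH(\tau+t_0,0)\sim e^{B^2/(2\tau^2)-D/\tau}\,\frac{(R^2/(2\tau))^{k/2}}{\tau\,\Gamma(k/2)}\,e^{-R^2/(2\tau)}.
\end{equation}
Let $\Sigma$ be the $k\times k$ matrix with unit diagonal and all other entries $1-\tau$. Its largest eigenvalue is $r=k-(k-1)\tau$, which equals $\sqrt k$ at $\tau=\tau_*$. A calculation gives
\begin{equation}\label{e:square}
\frac{R^2}{\tau}=u^2\Big(1-\frac1r\Big)+u^2\frac{(r-\sqrt k)^2}{r(k-r)}.
\end{equation}
Let $y_i=\Phi^{-1}(p_i)$ and $b_i=\max\{-y_i,0\}$. By Theorem \ref{t:im}, the probability in $\mathcal J$ is at most $\P[U\ge-y]$, where $U\sim\mathcal N(0,\Sigma)$. This is at most $\P[\ip{b}{U}\ge|b|^2]\le e^{-|b|^2/(2r')}$, where $r'=\ip{b}{\Sigma b}/|b|^2\le r$ (put $r'=r$ if $b=0$). With $w=\min\{|b|,u\}$, \eqref{e:square} gives
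\[ \frac{R^2}\tau+\frac{|b|^2}{r'}-w^2=u^2\frac{(r-\sqrt k)^2}{r(k-r)}+\Big(1-\frac1r\Big)(u^2-w^2)+\frac{|b|^2-w^2}{r}+|b|^2\Big(\frac1{r'}-\frac1r\Big). \]
All four terms are non-negative, and $e^{-w^2/2}\le C\la^k(\Pi+\cE)$. By the first term, the range $|\tau-\tau_*|\ge\la^{-2/3}$ contributes $o(\Pi+\cE)$. By the other three, so does the remaining range along any subsequence on which $b/u$ stays away from $k^{-1/2}(1,\dots,1)$. We may therefore assume that $|\tau-\tau_*|\le\la^{-2/3}$ and that $b_i\sim u/\sqrt k$ for all $i$.

\subsubsection*{Step 3: the main contribution}
Now $(\Sigma^{-1}b)_i\sim u/k$. Expanding the exponent of the density of $U$ at $b$ and dropping the quadratic term gives
\begin{equation}\label{e:orthant}
\P[U\ge b]\le\frac{e^{-\ip{b}{\Sigma^{-1}b}/2}}{\sqrt{\det(2\pi\Sigma)}\prod_i(\Sigma^{-1}b)_i}\le(1+o(1))\frac{(k/u)^k\,e^{-|b|^2/(2r)}}{\sqrt{(2\pi)^k\tau^{k-1}r}} .
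\end{equation}
The powers of $\la$ in the prefactors of \eqref{e:flux} and \eqref{e:orthant} cancel. Since $e^{-|b|^2/2}\sim(2\pi u^2/k)^{k/2}\Pi$,
\[ e^{-(1-1/r)u^2/2}\,e^{-|b|^2/(2r)}=\sqrt{2\pi}\,u\,\big(\cB+o(\Pi+\cE)\big). \]
To replace $r$ by $\sqrt k$ here, we used that $\la^{r-\sqrt k}\to1$, and that $x^{1/r}=x^{1/\sqrt k}+o(1+x)$ uniformly in $x=\Pi/\cE>0$. The last term of \eqref{e:square} gives a Gaussian integral in $\tau$, asymptotic to a constant times $1/u$. Thus $\mathcal J\le c_k\Lambda\cB+o(\Pi+\cE)$.

For $k=2$ and $\tau=\tau_*$, the two prefactors are $\Lambda u^2/4$ and $2/(\pi u^2\sqrt{\tau r})$, and the Gaussian integral is asymptotic to $\sqrt{2\pi\tau r}/u$. The product of these is $\Lambda/(\sqrt{2\pi}\,u)$, so $c_2=1$. \qed

\section{Proof of the sharp asymptotics}\label{s:const}

In this section $k=2$, and we prove \eqref{e:asymp}. Inequality \eqref{e:rough} loses in two ways: it has the constant $C_\delta$, and it adds two terms where we need their maximum. We first repair this for configurations whose barycentres are close to those of parallel half-spaces. A random zoom then reduces the general case to that one.

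Write $\alpha_0=\beta(S_0)$ and $\alpha_i=\alpha_i(\la)$. Define
\begin{gather*}
\cD=|\alpha_1-\alpha_2|^2+|\sqrt2\alpha_0-\alpha_1-\alpha_2|^2+\big(u^2-|\alpha_1|^2-|\alpha_2|^2\big)_+,\\
\tilde\cB=\cB\Big(\prod_{i=1,2}\big(p_i(\la)-p_i(\la/2)\big),\la\Big)\le\cB .
\end{gather*}

\subsection{Configurations with aligned barycentres}

\begin{lemma}\label{l:rigid}
For every $\delta>0$ there is $C'_\delta$ such that, uniformly over configurations as $\la\to\infty$,
\[ q\le(1+\delta)\Pi(\la/4)+\tilde\cB+\delta\cB+C'_\delta\la^{-2}\cD\sqrt{q\cB}+o(\Pi+\cE). \]
\end{lemma}

\begin{proof}
If $\cD\ge\eta\la^2$, this follows from \eqref{e:rough} with $C'_\delta=\sqrt{C_\delta}/\eta$, because $\min\{q,C_\delta\cB\}\le\sqrt{C_\delta q\cB}$. So if the lemma is false, then for every $\eta>0$ there is a sequence with $\la\to\infty$ and $\cD\le\eta\la^2$ on which
\begin{equation}\label{e:contra}
q\ge(1+\delta)\Pi(\la/4)+\tilde\cB+\delta\cB
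\end{equation}
holds with a margin of order $\Pi+\cE$. By \eqref{e:rough}, $\cB\asymp\Pi\asymp\cE$ on each such sequence. Diagonalising, we get one sequence on which \eqref{e:contra} holds, $\cD=o(\la^2)$ and $\log(\Pi/\cE)=o(\la)$. By letting $\la$ grow fast enough, we also arrange that for all fixed integers $B,x$ the error terms in Proposition \ref{p:main} and \eqref{e:rough}, applied at $\la-x/\la$, are $o(\cB)$.

\emph{Step 1: both $C_i$ nearly contain the same unit vector.} Let $b=u/\sqrt2$. By \eqref{e:bar}, $|\alpha_1|^2+|\alpha_2|^2\le2\log(1/\Pi)=u^2+o(\la^2)$. As $\cD=o(\la^2)$, there are unit vectors $e$ with
\[ \alpha_0=ue+o(\la),\qquad\alpha_i=be+o(\la),\qquad2\log(1/p_i)\sim b^2\quad(i=1,2). \]
Moreover,
\begin{equation}\label{e:subset}
\beta(S)=be+o(\la)\quad\text{whenever }S\subseteq S_i(\la)\text{ and }\P[Y\in S]\asymp p_i .
\end{equation}
Indeed, for $S'=S$ and for $S'=S_i(\la)\setminus S$, \eqref{e:bar} gives $|\E[Y\id_{Y\in S'}]|\le b\,\P[Y\in S']+o(\la p_i)$, and these two vectors sum to $p_i\alpha_i$.

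Fix an integer $x\ge1$ and let $\la'=\la-x/\la$. Comparing \eqref{e:contra} with \eqref{e:rough} at $\la'$ gives
\[ \delta/C_\delta-o(1)\le\cB(\Pi(\la'),\la')/\cB\sim e^{\gamma x}\big(\Pi(\la')/\Pi\big)^{1/\sqrt2}. \]
So eventually $\log(\Pi/\Pi(\la'))\le2bx/\la+C$, with $C$ independent of $x$. By the mean value theorem there is a level $\ell\in[\la',\la]$ at which $s_1+s_2\le2b+C\la/x$. By \eqref{e:cone} and \eqref{e:subset}, at this level $s_i\xi_i=be+o(\la)$ for some $\xi_i\in C_i$, and so $s_1s_2\ge b^2-o(\la^2)$. Letting $x\to\infty$ slowly, we get $s_i\sim b$ and $\xi_i=e+o(1)$.

\emph{Step 2: a common direction of translation.} Let $\zeta$ be the point of $\mathrm{conv}(C_1\cup C_2)$ nearest to $2e$. Then $|2e-\zeta|\le|2e-\xi_1|=1+o(1)$. Write $\zeta=\zeta_1+\zeta_2$ with $\zeta_i\in t_iC_i$, $t_i\geq 0$ and $t_1+t_2=1$. By (C2), $|\zeta_1|^2+|\zeta_2|^2\le|\zeta|^2+2=O(1)$, and therefore
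\[ \ip{\zeta}{e}=\ip{\zeta_1}{\xi_2}+\ip{\zeta_2}{\xi_1}+o(1)\le1+o(1). \]
Hence $|\zeta-e|^2=|2e-\zeta|^2+2\ip{\zeta}{e}-3=o(1)$. Put $h=(2e-\zeta)/\ip{2e-\zeta}{\zeta}=e+o(1)$. As $\zeta$ is the nearest point, $\ip{\xi}{h}\le1$ on $C_1\cup C_2$. So by (C1), $S_i(\ell)-sh\subseteq S_i(\ell+s)$ for all $\ell$ and all $s\ge0$.

\emph{Step 3: conclusion.} By the Cameron--Martin formula and Jensen's inequality,
\[ \P[Y\in S-sh]\ge\P[Y\in S]\exp\big(s\ip{h}{\beta(S)}-s^2|h|^2/2\big). \]
First take $S=S_i(\la/2)$ and $s=1$. If $p_i(\la/2)\asymp p_i$ along a subsequence, then \eqref{e:subset} would give $p_i(\la/2+1)>p_i$, which is absurd. So $p_i(\la/2)=o(p_i)$ and $\tilde\cB\sim\cB$.

Next take $S=S_0$. This gives $Q(x/\la)\ge(1-o(1))\,q\,e^{\gamma x}$ for each fixed $x>0$. By Fatou's lemma, the left side of Proposition \ref{p:main} is at least
\[ (1-o(1))\,q\,\E\big[e^{(BZ-D)/\tau_*}\id_{BZ>D}\big]=(1-o(1))\,q\,\Lambda\,\Phi(B/\tau_*-D/B). \]
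Since $c_2=1$, taking $B$ large gives $q\le(1+\delta/2)(\Pi(\la/4)+\cB)$ eventually. This contradicts \eqref{e:contra}.
\end{proof}

\subsection{The random zoom}

\begin{proposition}\label{p:max}
Along any sequence of configurations with $\la\to\infty$ and $\Pi\asymp\cE$,
\[ q\le\max\{\Pi,\cB\}+o(\cE). \]
\end{proposition}

\begin{proof}
We have $\cB\asymp\cE$, and $q=O(\cE)$ by \eqref{e:rough}. Fix $M\ge1$, let $(W_t)$ be a Brownian motion in $\R^d$, and let $t\le M/\la^2$. A subscript $t$ denotes a quantity computed for the zoom at $(1-t,W_t)$, with parameter $\la_t=\la/\sqrt{1-t}$. For any set $S$ of positive measure, $\P[W_1\in S\mid W_t]$ is a martingale whose relative diffusion coefficient is $(1-t)^{-1/2}$ times the barycentre of the zoomed set. Also $\cB_t$ is a constant multiple of $\la_t^{\sqrt2-1}e^{-\gamma\la_t^2/2}\Pi_t^{1/\sqrt2}$. By It\^o's formula, the drift of $\cB_t$ is $\cB_ta_t/(1-t)$, where
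\[ a_t=\frac{\sqrt2-1}2-\frac14|\alpha_{1,t}-\alpha_{2,t}|^2-\frac1{2\gamma}\big(u_t^2-|\alpha_{1,t}|^2-|\alpha_{2,t}|^2\big). \]
The drift of $\sqrt{q_t\cB_t}$ is
\[ \frac{\sqrt{q_t\cB_t}}{1-t}\Big(\frac{a_t}2-\frac1{16}\big|\sqrt2\alpha_{0,t}-\alpha_{1,t}-\alpha_{2,t}\big|^2\Big). \]
For large $\la$ we have $\Pi\ge e^{-u^2/2}$, so \eqref{e:bar} gives $|\alpha_{1,t}|^2+|\alpha_{2,t}|^2-u_t^2\le2\log(\Pi/\Pi_t)$. Also $\cB_t\le\cB\,(\Pi_t/\Pi)^{1/\sqrt2}$. Hence, with absolute constants $c,C>0$, the two drifts are at most
\[ C(\cB_t+\cB)\qquad\text{and}\qquad C\sqrt{q_t(\cB_t+\cB)}-c\,\cD_t\sqrt{q_t\cB_t}. \]
The same computation for the sets $S_i(\la)\setminus S_i(\la/2)$ bounds the drift of $\tilde\cB_t$ by $C(\tilde\cB_t+\cB)$. All these processes are non-negative, so localisation, Fatou's lemma and Gronwall's inequality give
\[ \E[\cB_t]\le\cB+o(\cE),\qquad\E[\tilde\cB_t]\le\tilde\cB+o(\cE),\qquad\int_0^{M/\la^2}\E\big[\cD_t\sqrt{q_t\cB_t}\big]dt\le C\cE \]
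for large $\la$, with $C$ independent of $M$. Choose a deterministic $t\in(0,M/\la^2]$ with $\la^{-2}\E[\cD_t\sqrt{q_t\cB_t}]\le C\cE/M$.

Hypercontractivity \cite{nel} states that $\E_\rho[f(Y_1)g(Y_2)]\le\|f\|_{1+\rho}\|g\|_{1+\rho}$ for $\rho\in[0,1]$. It gives
\[ \E[\Pi_t]=\P_t[Y_1\in S_1(\la),Y_2\in S_2(\la)]\le\Pi^{1/(1+t)}=O_M(\cE). \]
Next, the functions $\big(T_i(\sqrt t\,z_0+\sqrt{1-t}\,z_i)+\la/4\big)/\sqrt t$ form a configuration on $\R^{3d}$. Applying to it the bound $q-\Pi\le C\cE$ of Section \ref{s:up}, with parameter $\la/(4\sqrt t)\ge\la^2/(4\sqrt M)$, we get
\[ \E[\Pi_t(\la_t/4)]=\P_t[Y_1\in S_1(\la/4),Y_2\in S_2(\la/4)]\le\Pi(\la/2)+o(\cE). \]

Now apply Lemma \ref{l:rigid} to the zoom and take expectations. Since $\E[q_t]=q$,
\[ q\le(1+\delta)\Pi(\la/2)+\tilde\cB+\delta\cB+CC'_\delta\cE/M+o(\cE). \]
Letting $M\to\infty$ and then $\delta\to0$ shows that $q\le\Pi(\la/2)+\tilde\cB+o(\cE)$. Finally write $\Pi(\la/2)=\vartheta^2\Pi$ with $\vartheta\in[0,1]$. Then $\prod_i(1-p_i(\la/2)/p_i)\le(1-\vartheta)^2$, so
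\[ \Pi(\la/2)+\tilde\cB\le\vartheta^2\Pi+(1-\vartheta)^{\sqrt2}\cB\le\max\{\Pi,\cB\}.\qedhere \]
\end{proof}

\begin{proof}[Proof of \eqref{e:asymp}]
Let $\cE_1=(\sqrt\pi u)^{\sqrt2}e^{-u^2/2}$. If $\Pi=x\cE_1$ then $\cB-\Pi=(2^{-1/2}x^{1/\sqrt2}-x)\cE_1$. This is largest at $x=2^{-2-\sqrt2}$, where it equals $(\sqrt2-1)x\cE_1\sim c_*\cE$. By \eqref{e:model}, the supremum in \eqref{e:asymp} is at least $(c_*-o(1))\cE$, and by \eqref{e:example} it is at most $E_2^+(\la)$.

It remains to show that for each $\delta>0$ there is $L\ge1$ such that all configurations satisfy
\[ q-\Pi\le E(\la):=\big(c_*+\delta+L/(1+\la)\big)\cE(\la)\qquad\text{for all }\la>0 . \]
If not, then for every $L$ we have a configuration and $\la$ satisfying \eqref{e:reduce}. Since $q-\Pi\le C\cE$, we have $E(\la)\le C\cE$. So $\la\to\infty$ as $L\to\infty$, and $\Pi=O(\cE)$. As $q\ge c_*\cE$, \eqref{e:rough} shows that $\Pi\asymp\cE$. Proposition \ref{p:max} now gives $q-\Pi\le(\cB-\Pi)_++o(\cE)\le(c_*+o(1))\cE$, which contradicts \eqref{e:reduce}.
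\end{proof}

\begin{thebibliography}{99}
\bibitem{bh} F. Barthe and N. Huet, On Gaussian Brunn--Minkowski inequalities, \emph{Studia Math.} 191 (2009), 283--304.
\bibitem{bor85} C. Borell, Geometric bounds on the Ornstein--Uhlenbeck velocity process, \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 1--13.
\bibitem{bor03} C. Borell, The Ehrhard inequality, \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 663--666.
\bibitem{eld} R. Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015), 561--624.
\bibitem{im} M. Isaksson and E. Mossel, Maximally stable Gaussian partitions with discrete applications, \emph{Israel J. Math.} 189 (2012), 347--396. arXiv:0903.3362.
\bibitem{mui} S. Muirhead, A sprinkled decoupling inequality for Gaussian processes and applications, \emph{Electron. J. Probab.} 28 (2023), no. 107. Numbering as in arXiv:2302.06309.
\bibitem{mw} S. Muirhead and I. Wigman, The giant component of excursion sets of spherical Gaussian ensembles: existence, uniqueness, and volume concentration, arXiv:2406.09659.
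\bibitem{nel} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973), 211--227.
\bibitem{pitt} L. D. Pitt, Positively correlated normal variables are associated, \emph{Ann. Probab.} 10 (1982), 496--499.
\bibitem{pr} S. Popov and B. R\'ath, On decoupling inequalities and percolation of excursion sets of the Gaussian free field, \emph{J. Stat. Phys.} 159 (2015), 312--320.
\bibitem{sam} M. R. Sampford, Some inequalities on Mill's ratio and related functions, \emph{Ann. Math. Statist.} 24 (1953), 130--132.
\end{thebibliography}

\end{document}
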